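\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ahat}{\widehat{\mathbf{A}}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\bstr}{\operatorname{\mathbf{str}}}
\newcommand{\hdet}{\operatorname{det}^{1/2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{im}

\title[A short proof of the fixed-point formula]{A short proof of the fixed-point formula for Dirac operators on Lie groupoids}
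\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a short proof of the fixed-point formula of Haj Saeedi Sadegh, Liu, Loizides and Sanchez, which evaluates a distributional trace on the equivariant index of a Dirac operator on a Lie groupoid. The index is expressed through finitely many formal heat coefficients. Laplace's method then reduces the formula to a statement about their Taylor expansions at a single fixed point, which follows by Getzler rescaling from their smooth dependence on parameters. No form of the index theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that a compact Lie group $\K$ acts on a closed oriented Riemannian manifold of even dimension, and commutes with a Dirac operator $D$. The theorem of Atiyah, Bott, Segal and Singer expresses the value at $\gamma\in\K$ of the equivariant index of $D$ as an integral over the fixed points of $\gamma$. Heat equation proofs obtain the integrand from the small time behavior of $\gamma e^{-tD^2}$. See \cite[Chapter 6]{BGV} for one such proof and the history, and \cite{LYZ,PW} for proofs that use Getzler's rescaling \cite{Get}.

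Haj Saeedi Sadegh, Liu, Loizides and Sanchez \cite{HLLS} extended the formula to Lie groupoids. Here $D$ is a right-invariant family of Dirac operators on the source fibers of a groupoid $G\rightrightarrows M$, and $\K$ acts through a smooth homomorphism to the group of bisections. The index lies in the equivariant K-theory of the convolution algebra $\Psi^{-\infty}(G)$, and pairing it with a trace $\tau$ gives a function on $\K$. Their main result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{HLLS}}]\label{t:main}
Suppose given
\begin{enumerate}[(i)]
\item a Hausdorff Lie groupoid $G$ over a closed manifold $M$, whose Lie algebroid $A$ has even rank $n$, an orientation and a metric $h$;
\item an action of a compact Lie group $\K$ on $G$ by bisections, which preserves $h$ and the orientation;
\item a $\K$-equivariant graded Clifford module $(E,c)$ for $A^*$, with an invariant Clifford $A$-connection $\nabla$ and Dirac operator $D=c\circ\nabla$;
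\item a trace $\tau$ on $\Psi^{-\infty}(G)$ given by restriction to $M$ followed by a continuous linear functional.
\end{enumerate}
For $\gamma\in\K$ let $j$ be the inclusion of $M^\gamma=\{m\in M\mid\gamma m=m\}$ in $M$. Then
\begin{equation}\label{e:main}
\la\tau,\ind(D)\ra(\gamma)=\bigg\la\frac{j^*\tau}{|\nu|},\bigg(\frac{\Ahat(j^!A)\,\ch^\gamma(E/S)}{(2\pi\ii)^{n_0/2}\,\ii^{n_1/2}\,\hdet(1-\gamma_1e^{-R_1})}\bigg)_{[n]}\bigg\ra .
\end{equation}
\end{theorem}

The subscripts $0$ and $1$ refer to the directions tangent and normal to $M^\gamma$, and all terms are defined in Sections \ref{s:geometry} and \ref{s:index}. The pair groupoid gives the classical formula. Holonomy groupoids lead to the theorems of Connes \cite{Con} and, for leafwise isometries, Heitsch and Lazarov \cite{HL}. For $\gamma=1$ and smooth $\tau$, the formula belongs to the index theory of Pflaum, Posthuma and Tang \cite{PPT}.

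Since $\tau$ is only a distribution, a proof has to control derivatives transverse to the source fibers. In \cite{HLLS}, the only proof we know of, the formal heat kernel is Borel summed and studied as a parametrix in a weighted calculus on $\mathbb{R}\times G$. Following Higson and Yi \cite{HY}, it is then extended to a section of a rescaled bundle over a deformation to the normal cone. The passage to the limit uses Schwartz functions on the deformation space and the splitting theorem for Lie algebroids.

The proof below uses none of these constructions. It has three steps.
\begin{enumerate}
\item Any approximate identity that nearly commutes with $D$ computes the index (Proposition \ref{p:index}). A finite truncation of the formal heat kernel qualifies. No semigroup property is needed.
\item Near $M^\gamma$ the trace satisfies an exact Fubini formula (Proposition \ref{p:fubini}). The problem becomes that of finding the limit, in $C^\infty(M^\gamma)$, of Gaussian integrals over the normal spaces.
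\item By Laplace's method (Lemma \ref{l:laplace}), this limit is determined by the leading Taylor terms of finitely many smooth functions. These can be found at one fixed point at a time, with no uniformity. At such a point the rescaled Laplacians form a smooth family, and hence so do their heat coefficients (Proposition \ref{p:taylor}). No estimate for a rescaled kernel and no holonomy calculation is required.
\end{enumerate}
The outside results we use are textbook differential geometry and the basic properties of pseudodifferential operators on $G$ listed in Section \ref{s:kernels}. In particular we do not use the classical local index theorem or any lemma of \cite{HLLS}.

Several ingredients come from earlier work. Replacing the true heat kernel by the formal one is the strategy of \cite{HLLS}. Step (1) is a variant of the approximation by smoothing endomorphisms used by Atiyah and Bott \cite{AB}. Step (2) rests on the Stokes formula for Lie algebroids, for which see \cite{ELW}. For $\gamma=1$, rescaling the formal heat coefficients is the method of \cite[Chapter 4]{BGV}. Centering the rescaling at the fixed point is standard in the work of Bismut and his school; see for example \cite[Section 5]{LM}. Ponge and Wang \cite{PW} reduce equivariant asymptotics to Taylor's formula within the Volterra calculus. The final Gaussian integral is the usual one \cite{LYZ,HLLS}. Our contribution is to arrange these ideas so that the only analysis left, apart from the definition of the index, is Lemma \ref{l:laplace}.

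The article is organized as follows. Section \ref{s:geometry} describes the fixed-point set and the forms in \eqref{e:main}. Section \ref{s:index} treats traces and the index, and Section \ref{s:heat} constructs the truncated heat kernel. Section \ref{s:getzler} contains the rescaling argument. The theorem is proved in Section \ref{s:proof}, and Section \ref{s:extension} relaxes the compactness of $\K$.

\medskip
\noindent\textbf{Notation}. The source, range and anchor maps are $s$, $r$ and $\rho=Tr|_A$, where $A=\ker(Ts)|_M$. We use $h$ to identify $A$ with $A^*$ and to trivialize the densities of $A$. Thus $\tau$ is a continuous functional on $C^\infty(M)$. The element $\gamma$ is fixed throughout. Boldface $\bm\Delta$, $\bm K$, $\bm\Theta$ denote rescaled limits.

\section{Geometry of the source fibers}\label{s:geometry}
This section sets up the fiberwise geometry and defines the characteristic forms in Theorem \ref{t:main}.

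\subsection{Invariant families}
Let $X$ be a source fiber. Right translation identifies $T_xX$ with $A_{r(x)}$, so $X$ is an oriented Riemannian manifold, and right translations are isometries between fibers. A section $Y$ of $A$ is the same as a smooth right-invariant vector field tangent to the fibers. Its Riemannian divergence is the pullback by $r$ of a function $\dv Y\in C^\infty(M)$. Likewise $(E,c,\nabla)$ and $D$ give an ordinary Clifford module and Dirac operator on each fiber, which we denote by the same letters.

The Riemannian exponential maps $A_m\to s^{-1}(m)$ form a smooth map $\exp$. For some $\kappa>0$ it is a diffeomorphism from $\{|\xi|<\kappa\}\subset A$ onto a neighborhood $G_\kappa$ of $M$. If $xy^{-1}=\exp\xi\in G_\kappa$, then the distance from $y$ to $x$ is $d(x,y)=|\xi|$.

\subsection{Clifford modules}
We recall some formulas from \cite[Chapter 3]{BGV}. Let $e_1,\dots,e_n$ be an oriented orthonormal basis of $A_m$ and let $c_a=c(e_a)$, so that $c_a^2=-1$. Let $W\subset\End(E_m)$ be the commutant of the $c_a$. Each $T\in\End(E_m)$ is uniquely a sum $\sum_Ic_Iw_I$ over increasing multi-indices, with $w_I\in W$. Put
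\[ T_{[k]}=\sum_{|I|=k}e^I\otimes w_I\in\wedge^kA_m^*\otimes W. \]
We say that $T$ has \emph{degree at most} $k$ if $w_I=0$ for $|I|>k$. The relative supertrace of $w\in W$ is $\str_{E/S}(w)=2^{-n/2}\str(\ii^{n/2}c_1\cdots c_nw)$. Identifying $n$-forms with scalars, one has
\begin{equation}\label{e:str}
\str(T)=(2/\ii)^{n/2}\str_{E/S}(T_{[n]}).
\end{equation}

Let $R$ be the Riemann curvature, viewed as the antisymmetric matrix of $2$-forms $R_{ab}=h(e_a,Re_b)$. It satisfies $R_{ab}(e_k,e_l)=R_{kl}(e_a,e_b)$. The curvature of $E$ is
\begin{equation}\label{e:curv}
\Omega=-\tfrac14\sum_{a,b}R_{ab}c_ac_b+F,
\end{equation}
where $F=F^{E/S}$ is a $2$-form with values in $W$. The Lichnerowicz formula states that
\begin{equation}\label{e:lich}
\Delta=D^2=-\tr\nabla^2+V,\qquad V=\tfrac14\operatorname{scal}+\sum_{a<b}F(e_a,e_b)c_ac_b.
\end{equation}

\subsection{Fixed points}\label{s:fixed}
Left multiplication by $\gamma$ preserves each source fiber and commutes with right translations. By hypothesis it is an orientation-preserving isometry of each fiber, and it lifts to an even automorphism $\gamma^E$ of $(E,c,\nabla)$. For $m\in M^\gamma$, its derivative along the fiber is an element $\gamma^A\in SO(A_m)$. Over $M^\gamma$ define
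\[ A_0=\ker(\gamma^A-1),\qquad N=A_0^\perp=\im(\gamma^A-1). \]

\begin{proposition}\label{p:fixed}
$M^\gamma$ is a closed submanifold of $M$. The anchor induces an isomorphism from $N$ to its normal bundle, and $A_0$ equals $j^!A:=\rho^{-1}(TM^\gamma)$.
\end{proposition}
\begin{proof}
Since $\gamma x=(\gamma r(x))x$, the fixed-point set of $\gamma$ in $G$ is $G^\gamma=r^{-1}(M^\gamma)$. As $\K$ is compact, $\gamma$ preserves some Riemannian metric on $G$. Hence $G^\gamma$ is a closed submanifold, and at $m\in M^\gamma$ its tangent space $\ker(T_m\gamma-1)$ is complementary to $I=\im(T_m\gamma-1)$.

Because $r$ is a surjective submersion, $M^\gamma$ is a closed submanifold and $T_mG^\gamma=(Tr)^{-1}(T_mM^\gamma)$. Intersecting with $A_m$ gives $A_0=j^!A$. It also follows that $Tr$ induces an isomorphism from $I$ to the normal space of $M^\gamma$. Finally $s\circ\gamma=s$ gives $I\subset A_m$. Since $T_m\gamma-1$ is invertible on $I$, we get $I=\im(\gamma^A-1)=N_m$.
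\end{proof}

Let $n_0,n_1$ be the ranks of $A_0,N$. They are constant on each of the finitely many components of $M^\gamma$, and we argue on each component separately. Let $|\nu|$, also written $\mathrm{d}v$, be the Euclidean density on the fibers of $N$. The rotation $\gamma_1=\gamma^A|_N$ does not have $1$ as an eigenvalue, so $n_1$ is even and $\det(1-\gamma_1)>0$.

Lift $\gamma_1$ to $\tilde\gamma\in\operatorname{Spin}(N_m)$. Then $c(\tilde\gamma)^{-1}\gamma^E$ commutes with all $c_a$, so it lies in $W$. Consequently
\begin{equation}\label{e:gammaE}
\gamma^E\text{ has degree at most }n_1,\qquad\gamma^E_{[n_1]}\in\wedge^{n_1}N_m^*\otimes W.
\end{equation}
By invariance of $R$, the endomorphism $R(Y,Y')$ commutes with $\gamma^A$ when $Y,Y'\in A_0$. The restriction of the $2$-form $R$ to $A_0$ therefore has two diagonal blocks, $R_0$ on $A_0$ and $R_1$ on $N$, and $R_1$ commutes with $\gamma_1$. These blocks are the curvatures of $j^!A$ and $N$. The forms in \eqref{e:main} are
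\begin{equation}\label{e:forms}
\Ahat(j^!A)=\hdet\Big(\frac{R_0/2}{\sinh(R_0/2)}\Big),\qquad
\ch^\gamma(E/S)=\frac{2^{n_1/2}\str_{E/S}\big(\gamma^E_{[n_1]}e^{-F}\big)}{\hdet(1-\gamma_1)}.
\end{equation}
All square roots are chosen to have positive component in degree $0$.

\section{Traces and the longitudinal index}\label{s:index}
In this section we carry out steps (1) and (2) of the introduction, except for the construction of the approximate identity.

\subsection{Kernels and approximate identities}\label{s:kernels}
The algebra $\Psi^{-\infty}(G,E)$ consists of the smooth compactly supported sections $f$ of $r^*E\otimes s^*E^*$. Such a section is a right-invariant family of integral operators on the source fibers, with kernels $f(x,y)=f(xy^{-1})$. Convergence means $C^\infty$ convergence with supports in a fixed compact set. The operator $\gamma f$ has kernel $\gamma^Ef(\gamma^{-1}x,y)$.

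We use the following standard facts \cite{NWX,Vas}. The compactly supported pseudodifferential operators on $G$ form an algebra that contains the invariant differential operators. It contains $\Psi^{-\infty}(G,E)$ as a two-sided ideal, on which multiplication by any fixed operator is continuous. Elliptic operators have parametrices modulo this ideal.

The next lemma is Laplace's method with parameters.

\begin{lemma}\label{l:laplace}
Let $\mathcal V\to B$ be a Euclidean vector bundle of rank $p$, and let $k\in\mathbb Z$. Let $\psi,\alpha$ be smooth functions on the disk bundle $\{|v|<\epsilon\}$. Assume that $\psi>0$ off the zero section, and that $\alpha=0$ for $|v|\ge\epsilon'$, where $\epsilon'<\epsilon$. Suppose that in each fiber the limits
\[ \psi_0(v)=\lim_{u\to0^+}u^{-2}\psi(uv),\qquad\alpha_0(v)=\lim_{u\to0^+}u^{-k}\alpha(uv) \]
exist for all small $v$, with $\psi_0(v)>0$ for $v\neq0$. Then $\psi_0,\alpha_0$ are polynomials on the fibers, and as $u\to0^+$,
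\[ u^{-p-k}\int_{\mathcal V_b}e^{-\psi/u^2}\alpha\dd v\longrightarrow\int_{\mathcal V_b}e^{-\psi_0}\alpha_0\dd v \]
locally uniformly in $b$, together with all derivatives.
\end{lemma}
\begin{proof}
Work over a compact subset of a chart of $B$, with $\mathcal V$ trivialized isometrically. By Taylor's theorem, the hypotheses say that $\psi$ and $\alpha$ have no Taylor terms in $v$ of degree less than $2$ and $k$ respectively, and that $\psi_0,\alpha_0$ are their terms of degree $2$ and $k$. (If $k<0$ then $\alpha_0=0$.) This holds for every $b$, so the $b$-derivatives of $\psi$ and $\alpha$ vanish to the same orders. Also $\psi\ge\delta|v|^2$ for $|v|\le\epsilon'$, with $\delta>0$.

The substitution $v\mapsto uv$ turns the left side into the integral of $e^{-u^{-2}\psi(uv)}u^{-k}\alpha(uv)$. For $u\le1$, each $b$-derivative of this function is bounded by $e^{-\delta|v|^2}$ times a fixed polynomial in $|v|$. For fixed $v$ it converges, uniformly in $b$, to the same derivative of $e^{-\psi_0}\alpha_0$. Dominated convergence completes the proof.
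\end{proof}

An \emph{approximate identity} is a family $K_t\in\Psi^{-\infty}(G,E)$, $t>0$, such that $K_tf\to f$ as $t\to0^+$ for all $f\in\Psi^{-\infty}(G,E)$. Put
\[ q_t(x,y)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}, \]
and let $\chi\in C_c^\infty(G_\kappa)$ equal $1$ near $M$. The functions $\chi$ and $q_t$ always multiply kernels pointwise. For any smooth kernel $\Theta$ on $G_\kappa$,
\begin{equation}\label{e:approx}
(\chi q_t\Theta)f\longrightarrow\Theta|_M\cdot f\qquad(t\to0^+).
\end{equation}
To see this, write the value of the left side at $x\in G$ as an integral over the points $\exp(\xi)x$, with $\xi\in A_{r(x)}$. Then apply Lemma \ref{l:laplace} to $r^*A\to G$, with $u^2=t$, $\psi=|\xi|^2/4$ and $k=0$. In particular approximate identities exist for every vector bundle.

\subsection{Traces}
For $f\in\Psi^{-\infty}(G,E)$, write $\tau(f)$ and $\tau_s(f)$ for the values of $\tau$ on the functions $m\mapsto\tr f(m,m)$ and $m\mapsto\str f(m,m)$. Embedding $E$ in a trivial bundle shows that $\tau$ is a trace on $\Psi^{-\infty}(G,E)$.

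\begin{lemma}\label{l:cyclic}
If $T$ is an invariant differential operator and $f\in\Psi^{-\infty}(G,E)$, then $\tau(Tf)=\tau(fT)$. Moreover $\tau(\dv Y)=0$ for every $Y\in\Gamma(A)$.
\end{lemma}
\begin{proof}
Let $K_t$ be an approximate identity. Two uses of the trace property give $\tau(K_tfT)=\tau(fTK_t)=\tau(TK_tf)$. Letting $t\to0^+$ proves the first claim. For a scalar kernel $f$, integration by parts shows that $Yf-fY$ has kernel $(Y_x+Y_y+\dv Y(y))f(x,y)$. If $f=1$ near $M$, its restriction to $M$ is $\dv Y$.
\end{proof}

By Proposition \ref{p:fixed}, for small $\epsilon$ the map $v\mapsto r(\exp v)$ is a diffeomorphism from $N_\epsilon=\{v\in N\mid|v|<\epsilon\}$ onto a neighborhood $U$ of $M^\gamma$ in $M$. We use it to regard functions on $U$ as functions on $N_\epsilon$.

\begin{proposition}\label{p:fubini}
The pullback $j^*\tau$ is defined. There is a positive function $J\in C^\infty(N_\epsilon)$, equal to $1$ on $M^\gamma$, such that for all $\varphi\in C_c^\infty(U)$,
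\begin{equation}\label{e:fubini}
\tau(\varphi)=\Big\la\frac{j^*\tau}{|\nu|},\ m\mapsto\int_{N_m}\varphi J\dd v\Big\ra.
\end{equation}
\end{proposition}
\begin{proof}
The fixed-point set in a source fiber $X$ is $X^\gamma=X\cap r^{-1}(M^\gamma)$. Its normal exponential map is
\[ (z,v)\mapsto x=\exp(v)z,\qquad z\in X^\gamma,\ v\in N_{r(z)},\ |v|<\epsilon. \]
This is a diffeomorphism onto $X\cap r^{-1}(U)$, because $r(x)$ determines $v$ and then $z=\exp(v)^{-1}x$. In these coordinates the Riemannian density is $J\dd v\dd z$. By right invariance, $J$ is a smooth function of $v\in N_\epsilon$ alone. It equals $1$ when $v=0$.

Let $Y$ be a compactly supported vector field on $N_\epsilon$, tangent to the fibers. In the coordinates $(z,v)$ it defines a right-invariant vector field along the source fibers, that is, a section of $A$. Its divergence is $J^{-1}\dv_v(JY)$, where $\dv_v$ is the Euclidean divergence in $v$. By Lemma \ref{l:cyclic}, the functional $\varphi\mapsto\tau(J^{-1}\varphi)$ vanishes on all $\dv_v(JY)$. These are exactly the functions in $C_c^\infty(N_\epsilon)$ with zero fiber integrals, by the compactly supported Poincar\'e lemma in a ball and a partition of unity on $M^\gamma$.

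Choose $\beta\in C_c^\infty(N_\epsilon)$ with all fiber integrals equal to $1$. Define a distribution on $M^\gamma$ by $\tau_\gamma(\eta)=\tau(J^{-1}\beta\eta)$. Since $J\varphi-\beta\int J\varphi\dd v$ has zero fiber integrals,
\[ \tau(\varphi)=\tau_\gamma\Big(\int\varphi J\dd v\Big). \]
In other words $\tau|_U=J\cdot(\tau_\gamma\otimes\mathrm{d}v)$. Thus the wave front set of $\tau$ avoids the conormal bundle of $M^\gamma$, and $j^*\tau=\tau_\gamma\otimes|\nu|$.
\end{proof}

\subsection{The index pairing}
Let $P$ be an invariant parametrix for $D^+$. Write $PD^+=1-Q_+$ and $D^+P=1-Q_-$, with $Q_\pm$ smoothing. The class $\ind(D)$ is the difference of the idempotents
\[ \begin{pmatrix}Q_+^2&Q_+(1+Q_+)P\\Q_-D^+&1-Q_-^2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&0\\0&1\end{pmatrix}. \]
By definition of the pairing \cite[Section 3.3]{HLLS}, therefore,
\begin{equation}\label{e:index}
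\la\tau,\ind(D)\ra(\gamma)=\tau(\gamma Q_+^2)-\tau(\gamma Q_-^2).
\end{equation}

\begin{proposition}\label{p:index}
For each compact set $\Sigma\subset G$ there is an integer $l$ with the following property. If $K_t$ is an even approximate identity supported in $\Sigma$, and $[D,K_t]\to0$ in the $C^l$ norm, then
\[ \la\tau,\ind(D)\ra(\gamma)=\lim_{t\to0^+}\tau_s(\gamma K_t). \]
\end{proposition}
\begin{proof}
Put $P'=(1+Q_+)P$. Since $D^+Q_+=Q_-D^+$, we have $1=Q_+^2+P'D^+$ on $E^+$ and $1=Q_-^2+D^+P'$ on $E^-$. Multiply these on the left by $\gamma K_t^\pm$ and apply $\tau$. By Lemma \ref{l:cyclic} and $\gamma D=D\gamma$, we have $\tau(\gamma K_t^+P'D^+)=\tau(\gamma D^+K_t^+P')$. Hence
\[ \tau_s(\gamma K_t)=\tau(\gamma K_t^+Q_+^2)-\tau(\gamma K_t^-Q_-^2)+\tau\big(\gamma(D^+K_t^+-K_t^-D^+)P'\big). \]
The first two terms converge to \eqref{e:index}. The functional $f\mapsto\tau(\gamma fP')$ is continuous, so on kernels supported in $\Sigma$ it is bounded by some $C^l$ norm. For this $l$ the last term tends to $0$.
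\end{proof}

\section{Truncated heat kernels}\label{s:heat}
We now produce an approximate identity to which Proposition \ref{p:index} applies.

\subsection{Formal solutions}
We recall Hadamard's construction; compare \cite[Chapter 2]{BGV}. Consider any operator $\Delta=-\tr\nabla^2+V$ on a vector bundle over a Riemannian $n$-manifold. It acts on the first variable of kernels defined near the diagonal. In normal coordinates $x=\exp_y\xi$ centered at $y$, let $\mathcal R$ be the Euler vector field and let $\mu(x,y)\dd\xi$ be the Riemannian density. Let $\Pi(x,y)$ be parallel transport from $y$ to $x$.

From $\grad_xq_t=-q_t\mathcal R/2t$ and $\dv\mathcal R=n+\mathcal R\log\mu$ one gets
\[ (\partial_t+\Delta)(q_tt^i\Theta)=q_t\big(t^{i-1}\mu^{-1/2}(\nabla_{\mathcal R}+i)(\mu^{1/2}\Theta)+t^i\Delta\Theta\big). \]
So a formal series $q_t\sum_{i\ge0}t^i\Theta_i$ solves the heat equation if and only if
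\[ (\nabla_{\mathcal R}+i)(\mu^{1/2}\Theta_i)=-\mu^{1/2}\Delta\Theta_{i-1},\qquad\Theta_{-1}=0. \]
For $i=0$ this says that $\Theta_0=\mu^{-1/2}\Pi\,\Theta_0(y,y)$. For $i\ge1$, in the trivialization given by $\Pi$, the only smooth solution is
\[ \Theta_i(\xi)=-\mu(\xi)^{-1/2}\int_0^1\sigma^{i-1}(\mu^{1/2}\Delta\Theta_{i-1})(\sigma\xi)\dd\sigma. \]
The \emph{heat coefficients} of $\Delta$ are the $\Theta_i$ obtained with $\Theta_0(y,y)=1$. Geodesics and parallel transport depend smoothly on parameters, so these formulas prove the following.

\begin{lemma}\label{l:hadamard}
\begin{enumerate}[(a)]
\item A formal solution $q_t\sum_{i\ge0}t^i\Theta_i$ is determined by the restriction of $\Theta_0$ to the diagonal.
\item If the metric, connection and potential depend smoothly on parameters, then the heat coefficients are jointly smooth in $(x,y)$ and the parameters.
\end{enumerate}
\end{lemma}

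\subsection{Truncation and the index}
Apply this to $\Delta=D^2$ on the source fibers. By Lemma \ref{l:hadamard} the heat coefficients are right-invariant, and define smooth even kernels $\Theta_i$ on $G_\kappa$. For $L\ge0$ put
\begin{equation}\label{e:Kt}
K_t=\chi q_t\sum_{i=0}^Lt^i\Theta_i.
\end{equation}

\begin{theorem}\label{t:MS}
For any choice of $\chi$, and all sufficiently large $L$,
\[ \la\tau,\ind(D)\ra(\gamma)=\lim_{t\to0^+}\tau_s(\gamma K_t). \]
\end{theorem}
\begin{proof}
By \eqref{e:approx}, $K_t$ is an approximate identity. We must estimate $[D,K_t]$. Integration by parts shows that, on kernels, $[D,\cdot\,]$ is the differential operator
\[ [D,f]=\sum_a\big(c_a\nabla^x_{e_a}f+(\nabla^y_{e_a}f)c_a\big). \]
It commutes with $\partial_t+\Delta$, because the first sum is $D$ acting in $x$ and the second acts only in $y$. For $x=\exp_y\xi$ we have $\grad_xd^2=2\Pi\xi$ and $\grad_yd^2=-2\xi$. Therefore
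\[ [D,q_t\Theta]=q_t\big([D,\Theta]+t^{-1}\Theta^\sharp\big),\qquad\Theta^\sharp=\tfrac12\big(\Theta\,c(\xi)-c(\Pi\xi)\,\Theta\big). \]
Parallel transport respects Clifford multiplication, so $\Theta_0^\sharp=0$. Applying $[D,\cdot\,]$ to the formal heat kernel thus gives a formal solution
\[ q_t\sum_{i\ge0}t^i\big([D,\Theta_i]+\Theta_{i+1}^\sharp\big). \]
Its leading coefficient vanishes on the diagonal. Indeed $\Theta_1^\sharp=0$ there, since $\xi=0$. Also $\nabla^x\Theta_0=0$ there, since $\Pi$ is radially parallel and $\mu=1+O(d^2)$. Differentiating $\Theta_0(y,y)=1$ then gives $\nabla^y\Theta_0=0$ there too.

By Lemma \ref{l:hadamard}(a) the whole series is zero. Hence
\[ \Big[D,\ q_t\sum_{i=0}^Lt^i\Theta_i\Big]=q_tt^L[D,\Theta_L]. \]
Each derivative of $q_t$ costs at most a factor $t^{-1}$. On the support of $\mathrm{d}\chi$, all derivatives of $q_t$ are exponentially small. So $\|[D,K_t]\|_{C^l}=O(t^{L-n/2-l})$, and Proposition \ref{p:index} applies when $L>n/2+l$.
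\end{proof}

\section{Getzler rescaling at a fixed point}\label{s:getzler}
Shrink $\epsilon$ so that $\gamma^{-1}U\subset G_\kappa$. For $v\in N_\epsilon$ and $x=\exp v$, define
\[ \psi(v)=\tfrac14d(\gamma^{-1}x,x)^2,\qquad\theta_i(v)=\str\big(\gamma^E\Theta_i(\gamma^{-1}x,x)\big). \]
These are smooth functions on $N_\epsilon$, and $\psi>0$ off the zero section. In this section we find their leading Taylor terms in a single fiber $N_m$. The point $m\in M^\gamma$ is fixed, and only the Riemannian manifold $s^{-1}(m)$ is involved.

\subsection{The rescaled Laplacian}
Use normal coordinates $x\in A_m=\mathbb R^n$ centered at $m$, and write $g(x)$ for the metric. Trivialize the tangent bundle and $E$ by parallel transport along rays from $m$. Then $\gamma$ acts on the coordinates by $\gamma^A$, and on $E$ by the constant $\gamma^E$. Clifford multiplication by the radially parallel frame $e_a$ is the constant $c_a$.

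Write $\nabla_{\partial_a}=\partial_a+\omega_a(x)$. We have $[\omega_a,c_b]=c(\nabla_{\partial_a}e_b)$, so $\omega_a$ differs by an element of $W$ from the spin lift of the Levi-Civita connection matrix. Thus $\omega_a$ has degree at most $2$. So does $V$, by \eqref{e:lich}. In a radial trivialization one has \cite[Proposition 1.18]{BGV}
\begin{equation}\label{e:radial}
\omega_a(x)=\tfrac12\sum_bx^b\,\Omega(e_b,e_a)+O(|x|^2),
\end{equation}
where $\Omega$ is evaluated at $m$. By \eqref{e:curv} and the symmetry of $R$, we have $\Omega(e_b,e_a)_{[2]}=\frac12R_{ab}$.

Let $\mathcal A=\wedge A_m^*\otimes W$, and let elements of this algebra act on it by left multiplication. For $u\ne0$ define a representation $\lambda_u$ of $\End(E_m)$ on $\mathcal A$ by
\[ \lambda_u(c_a)=u^{-1}e^a\wedge{}-u\,\iota(e_a),\qquad\lambda_u(w)=w\quad(w\in W). \]
If $T$ has degree at most $k$, then $u^k\lambda_u(T)$ is a polynomial in $u$ with constant term $T_{[k]}$. Also $\lambda_u(T)1=\sum_ku^{-k}T_{[k]}$. So \eqref{e:str} can be written
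\begin{equation}\label{e:bstr}
\str(T)=u^n\bstr(\lambda_u(T)),
\end{equation}
where $\bstr(H)=(2/\ii)^{n/2}\str_{E/S}\big((H1)_{[n]}\big)$ for $H\in\End(\mathcal A)$.

Let $\Delta_u$ be the operator on $\mathcal A$-valued functions with metric, connection and potential
\begin{equation}\label{e:data}
g(ux),\qquad\partial_a+u\lambda_u(\omega_a(ux)),\qquad u^2\lambda_u(V(ux)).
\end{equation}
Since $\omega_a(0)=0$, and $\omega_a,V$ have degree at most $2$, \emph{these data extend smoothly to $u=0$}. There the metric is Euclidean, and \eqref{e:lich} and \eqref{e:radial} show that the operator is
\[ \bm\Delta=-\sum_a\big(\partial_a+\tfrac12(Sx)_a\big)^2+F,\qquad S=R/2, \]
with $R$ and $F$ evaluated at $m$.

\subsection{The rescaled heat coefficients}
The entries of $S$ are central and nilpotent in $\mathcal A$, and $F$ is nilpotent. The following expression therefore involves only finite power series in $S$ and $F$. It is Mehler's formula, in two variables.

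\begin{lemma}\label{l:mehler}
Let $Z=S\coth(tS)$ and
\[ \bm K_t(x,y)=(4\pi t)^{-n/2}\hdet\Big(\frac{tS}{\sinh tS}\Big)\exp\Big(-\tfrac14\la x-y,Z(x-y)\ra-\tfrac12\la x,Sy\ra-tF\Big). \]
Then $\bm K_t=q_t\sum_it^i\bm\Theta_i$, where $q_t$ is the Euclidean Gaussian and the $\bm\Theta_i$ are the heat coefficients of $\bm\Delta$. The sum is finite, and each $\bm\Theta_i$ is a polynomial in $(x,y)$.
\end{lemma}
\begin{proof}
Since $Z=t^{-1}+O(t)$, the quotient $\bm K_t/q_t$ is a polynomial in $(t,x,y)$. Its value at $t=0$ is $\exp(-\frac12\la x,Sy\ra)$, which is $1$ on the diagonal. It remains to check the heat equation.

The operator $\partial_a+\frac12(Sx)_a$ multiplies $\bm K_t$ by $\frac12((S-Z)(x-y))_a$. As $Z$ is symmetric and commutes with the antisymmetric matrix $S$, this gives
\[ -\bm\Delta\bm K_t=\big(-\tfrac12\tr Z+\tfrac14\la x-y,(Z^2-S^2)(x-y)\ra-F\big)\bm K_t. \]
The right side is $\partial_t\bm K_t$, because $\partial_tZ=S^2-Z^2$ and the factor in front of the exponential has logarithmic derivative $-\frac12\tr Z$.
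\end{proof}

\begin{proposition}\label{p:taylor}
For all small $v\in N_m$ and all $i\ge0$, as $u\to0^+$,
\[ u^{-2}\psi(uv)\to\tfrac14|\gamma_1^{-1}v-v|^2,\qquad u^{2i-n_0}\theta_i(uv)\to\bstr\big(\gamma^E_{[n_1]}\bm\Theta_i(\gamma_1^{-1}v,v)\big). \]
\end{proposition}
\begin{proof}
For $u>0$ the metric $g(ux)$ has distance function $u^{-1}d(ux,uy)$. Its square depends smoothly on $u$ near $0$, which gives the first limit.

The operator $\Delta_u$ is obtained from $u^2\Delta$ by dilating the coordinates and applying $\lambda_u$ to the coefficients. So its formal heat kernel is obtained from that of $\Delta$ by the substitution $(t,x,y)\mapsto(u^2t,ux,uy)$, multiplication by $u^n$, and application of $\lambda_u$. By Lemma \ref{l:hadamard}(a), its heat coefficients are
\[ \Theta_i^u(x,y)=u^{2i}\lambda_u\big(\Theta_i(ux,uy)\big). \]
Lemma \ref{l:hadamard}(b), applied to the family \eqref{e:data}, shows that $\Theta_i^u(x,y)\to\bm\Theta_i(x,y)$ for small $x,y$. By \eqref{e:bstr} and $n=n_0+n_1$,
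\[ u^{2i-n_0}\theta_i(uv)=\bstr\big(u^{n_1}\lambda_u(\gamma^E)\,\Theta_i^u(\gamma_1^{-1}v,v)\big). \]
Finally $u^{n_1}\lambda_u(\gamma^E)\to\gamma^E_{[n_1]}$, by \eqref{e:gammaE}.
\end{proof}

\begin{remark}
The factor $\exp(-\frac12\la x,Sy\ra)$ in $\bm K_t$ is the correction that arises in \cite{LYZ,HLLS} from the holonomy of a small geodesic triangle. With both variables in one trivialization, it is simply part of the solution of the model equation.
\end{remark}

\section{Proof of the fixed-point formula}\label{s:proof}
We combine the preceding results, and evaluate the Gaussian integral that remains.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $U'\subset U$ correspond to $N_{\epsilon/2}$. The set $\gamma^{-1}(M\setminus U')\subset G$ is compact and disjoint from $M$. Choose $\chi$ to vanish on it, and then choose $L\ge n/2$ large enough for Theorem \ref{t:MS}. The function $m\mapsto\str(\gamma K_t)(m,m)$ vanishes outside $U'$. By right invariance, its value at $r(\exp v)$ is $\str(\gamma K_t)(\exp v,\exp v)$. Put $t=u^2$ and $\chi_\gamma(v)=\chi(\gamma^{-1}r(\exp v))$. Proposition \ref{p:fubini} gives
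\[ \tau_s(\gamma K_t)=\Big\la\frac{j^*\tau}{|\nu|},I_u\Big\ra,\qquad
I_u(m)=(4\pi)^{-n/2}\sum_{i=0}^Lu^{2i-n}\int_{N_m}e^{-\psi/u^2}\theta_i\,\chi_\gamma J\dd v. \]

Apply Lemma \ref{l:laplace} to the $i$-th term, with $p=n_1$, $k=n_0-2i$ and $\alpha=\theta_i\chi_\gamma J$. Its hypotheses hold by Proposition \ref{p:taylor}, as $\chi_\gamma J=1$ on $M^\gamma$. The limits in that proposition are polynomials in $v$, so they give $\psi_0$ and $\alpha_0$ on all of $N_m$. The second limit is zero when $2i>n_0$, so the sum may be extended over all $i$. We conclude that $I_u\to I$ in $C^\infty(M^\gamma)$, where
\[ I(m)=\int_{N_m}\bstr\big(\gamma^E_{[n_1]}\bm K_1(\gamma_1^{-1}v,v)\big)\dd v. \]
By Theorem \ref{t:MS}, the left side of \eqref{e:main} equals $\la j^*\tau/|\nu|,I\ra$.

It remains to compute $I$. By \eqref{e:gammaE}, multiplication by $\gamma^E_{[n_1]}$ kills every form with a factor in $N^*$. We may therefore replace $S$ by $S_0\oplus S_1$, where $S_0=R_0/2$, and $S_1=R_1/2$ commutes with $\gamma_1$. The part of the exponent of $\bm K_1(\gamma_1^{-1}v,v)$ that depends on $v$ is then $-\frac14\la v,Cv\ra$, for the symmetric matrix
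\begin{align*}
C&=(2-\gamma_1-\gamma_1^{-1})S_1\coth S_1+(\gamma_1-\gamma_1^{-1})S_1\\
&=\frac{S_1}{\sinh S_1}\big(e^{S_1}+e^{-S_1}-\gamma_1e^{-S_1}-\gamma_1^{-1}e^{S_1}\big)\\
&=\frac{S_1}{\sinh S_1}\,e^{S_1}(1-\gamma_1^{-1})(1-\gamma_1e^{-R_1}).
\end{align*}
This is a positive definite matrix plus a nilpotent term. Expanding the usual Gaussian formula in the nilpotent term gives $\int e^{-\la v,Cv\ra/4}\dd v=(4\pi)^{n_1/2}/\hdet C$. Since $\det e^{S_1}=1$ and $\det(1-\gamma_1^{-1})=\det(1-\gamma_1)$,
\[ \hdet C=\hdet\Big(\frac{S_1}{\sinh S_1}\Big)\hdet(1-\gamma_1)\,\hdet(1-\gamma_1e^{-R_1}). \]
The first factor cancels the normal part of the determinant in $\bm K_1$, and the tangential part is $\Ahat(j^!A)$. Thus
\[ I=(2/\ii)^{n/2}(4\pi)^{-n_0/2}\bigg(\frac{\Ahat(j^!A)\str_{E/S}\big(\gamma^E_{[n_1]}e^{-F}\big)}{\hdet(1-\gamma_1)\,\hdet(1-\gamma_1e^{-R_1})}\bigg)_{[n]}. \]
The constant equals $(2\pi\ii)^{-n_0/2}\,\ii^{-n_1/2}\,2^{n_1/2}$. By \eqref{e:forms}, $I$ is the function paired with $j^*\tau/|\nu|$ in \eqref{e:main}.
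\end{proof}

\section{An extension}\label{s:extension}
Apart from the definition of the K-theory class, the group $\K$ was used only in Proposition \ref{p:fixed}. In particular the proof of Proposition \ref{p:index} does not require $P$ to commute with $\gamma$. This gives a version of the formula for a single bisection.

\begin{theorem}
Assume (i) and (iv) of Theorem \ref{t:main}, and let $D$ be the Dirac operator of a graded Clifford module $E$ with Clifford $A$-connection. Let $\gamma$ be a bisection with a lift to $E$ that preserves the metric, orientation, grading, Clifford action and connection. Suppose that $M^\gamma$ is a submanifold transverse to the anchor. Then, for every parametrix of $D^+$, the number $\tau(\gamma Q_+^2)-\tau(\gamma Q_-^2)$ equals the right side of \eqref{e:main}.
\end{theorem}
\begin{proof}
It suffices to verify the conclusion of Proposition \ref{p:fixed}. The set $M^\gamma=\gamma\cap M$ is compact. Let $m\in M^\gamma$ and $X=s^{-1}(m)$. By transversality, $X^\gamma=X\cap r^{-1}(M^\gamma)$ has tangent space $\rho^{-1}(T_mM^\gamma)$ at $m$. It is the fixed-point set of an isometry of $X$, so this tangent space is also $\ker(\gamma^A-1)$. Hence $A_0=j^!A$. Transversality then shows that $\rho$ induces an isomorphism from $N$ to the normal bundle.
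\end{proof}

\end{document}
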